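# Decidable Security for Stateful Cryptographic Protocols with Unbounded Sessions and Unbounded Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depth-bounded protocols can be verified for unboundedly many sessions and nonces, but the verdict covers only reachability properties, and only runs that respect a bound on message size. We introduce *lazily bounded protocols*, for which size and depth need to be bounded only along runs in which every choice of the intruder is eventually inspected. For this class we prove that secrecy, agreement and diff-equivalence are decidable against the unrestricted Dolev–Yao intruder. Protocols may have global state and else-branches, no typing is assumed, and the algorithm is not given the bounds. We also show that bounding the usual symbolic configurations is not enough: security is then undecidable, even without cryptography.

## 1 Introduction

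A cryptographic protocol must withstand an intruder who starts any number of sessions and sends messages of any size. Secrecy is undecidable against such an intruder, even if messages are bounded [15]. A central task of the field is to find classes of protocols with an exact and terminating analysis.

D'Osualdo and Stutz [14], extending [13], give such an analysis for *depth-bounded* protocols, whose configurations contain no long chains of names. It handles stateful principals and unboundedly many nonces, but it leaves three problems open. First, it discards every run containing a large message, so its verdict is not one about the Dolev–Yao model. To repair this, [14] annotates invariants by hand and leaves automation to future work. Second, the intruder can often build chains that serve no purpose, and this excludes even a basic challenge–response protocol (Example 1). Third, equivalence properties are not covered, and [14] poses diff-equivalence with unbounded sessions as a goal.

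We address the three problems with one theorem: *secrecy, agreement and diff-equivalence are decidable for lazily bounded protocols, with no restriction on sessions, nonces or the intruder's messages.*

Imagine that the intruder delivers each message in a sealed envelope, which is opened only when a pattern match depends on its contents. A run is *lazy* if every envelope that is never opened contains just a fresh name. Every attack has a lazy version, and we require bounds on lazy runs only.

The difficulty is time. An envelope may be opened long after it was sent, and its contents must have been available at the moment of sending. This constraint alone can simulate a perfect queue (Theorem 16). We therefore fix the contents at sending time and count them towards depth. Laziness then becomes a property of the entire future of a run, which well-quasi-order methods cannot check. Our main technical step shows that it suffices to check it for a bounded number of envelopes. This gives a terminating test which, when passed, proves that a bounded search misses no attack.

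**Related work.** The closest decidable classes with nonces are those of [13, 14] and the acyclic protocols of [10, 11]. The latter cover trace equivalence, but require simple, type-compliant processes without else-branches. Other classes restrict the secrecy notion [19] or rely on session tags [3]. Typing results [9, 20] remove large messages for protocols whose formats cannot be confused, but they do not bound sessions. To our knowledge, no earlier result decides an equivalence for a class of protocols with global state, unbounded nonces and unbounded messages.

We use several known ideas. Refining inputs on demand is the lazy intruder [6, 22]; recipe-level versions appear in [8, 17], and a version for backward search in [16]. Replacing uninspected subterms by names is the idea behind small-attack theorems [23]. Envelope contents act as prophecy variables [1]. Our well-quasi-order is that of [12, 21], and we use the backward algorithm of [2, 18].

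**Outline.** Section 2 defines the model and the class. Section 3 proves the main theorem. Section 4 examines the scope of the class and its limitations. The remaining proofs are in the Appendix.

## 2 Formal Model

Fix a finite signature whose symbols are *public* or *private*, including a public pairing symbol. Some private binary symbols may be declared commutative, and terms are identified modulo these laws. Every unification problem has a finite, computable, complete set of most general unifiers [4]. *Messages* are ground terms over the signature and two infinite sets of names: *nonces* $n$ and *intruder names* $a$.

A protocol has $r\in\{1,2\}$ *sides*; two sides are used to compare two systems. An *$r$-message* is an $r$-tuple of messages. Symbols are applied componentwise, and $a$ also denotes $(a,\dots,a)$. For a set $\Gamma$ of $r$-messages, $\langle\Gamma\rangle$ is the closure of $\Gamma$ and the intruder names under public symbols. The *leaves* of a tuple are obtained by splitting it for as long as all its components are pairs. A set of $r$-messages is *consistent* if any two elements that agree on one side are equal. For $r=1$ every set is consistent.

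### 2.1 Rules for Cryptographic Protocols

We use multiset rewriting [15]. A protocol is a finite set of rules
$$L,\ \mathsf{In}(\vec u)\ \longrightarrow\ \nu\vec z.\ L',\ \mathsf{Out}(\vec o),$$
where $L$ and $L'$ are multisets of facts $F(\dots)$. Arguments of facts, inputs and outputs are $r$-tuples of terms with variables and without names. The *pattern* $p_j$ lists the $j$-th components of the arguments in $L$ and of the inputs. The variables $\vec z$ do not occur in it. Side $j$ of the right-hand side uses only $\vec z$ and the variables of $p_j$. A rule also has a finite set $N_j$ of *forbidden patterns* for each side. A list of messages is *accepted on side $j$* if it is an instance of $p_j$ and of no member of $N_j$.

A configuration $(S,\Gamma)$ consists of a multiset of facts and a set of $r$-messages. The initial one is $(\{\mathsf{Start}\},\emptyset)$. A step chooses a rule, facts of $S$ for $L$, and inputs from $\langle\Gamma\rangle$, which together are accepted on every side. It creates fresh nonces for $\vec z$, replaces the chosen facts by the instance of $L'$, and adds the leaves of the outputs to $\Gamma$. A run ends if it produces the fact $\mathsf{Bad}$. The protocol is **safe** if no reachable configuration contains $\mathsf{Bad}$ or has $\langle\Gamma\rangle$ inconsistent.

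**Threat model.** The intruder's destructors are given as rules. For example, decryption is $\mathsf{In}(\mathsf{enc}(w,z),w)\to\mathsf{Out}(z)$. Asymmetric encryption and signatures are similar. The rule $\mathsf{In}(\mathsf{pk}(z),w)\to\mathsf{Out}(\mathsf{dh}(z,w))$, with $\mathsf{dh}$ commutative, gives two-exponent Diffie–Hellman. Facts express local state, global state and private channels, and forbidden patterns express else-branches. A process of [14] translates to one rule per action and one per pair of synchronising actions.

**Security properties.** *Secrecy* is safety after adding $\mathsf{Secret}(z),\mathsf{In}(z)\to\mathsf{Bad}$.

For *agreement*, let $r=1$ and label some rules with $\mathsf{begin}(u)$ or $\mathsf{end}(u)$. In every run, each value of an end label must have occurred earlier as the value of a begin label.

A two-sided protocol is *diff-equivalent* if $\langle\Gamma\rangle$ is always consistent and every reachable choice of a rule, facts and inputs is accepted on both sides or on neither. This is the rule-based form of the notion in [5, 7]; here we list projections among the destructors. It reduces to safety. For each rule and each side $j$, add rules concluding $\mathsf{Bad}$ that keep $(p_j,N_j)$ on side $j$. On the other side $j'$, one of them has distinct variables and forbids $p_{j'}$. The others each have a member of $N_{j'}$ as pattern and forbid nothing.

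**Example 1.** Let $\kappa$ be a private constant. The following rules model mutual challenge–response.
$$\begin{aligned}
&\longrightarrow \nu z_1.\ A(z_1),\ \mathsf{Out}(z_1)\\
\mathsf{In}(z_1)&\longrightarrow \nu z_2.\ B(z_1,z_2),\ \mathsf{Out}(z_2,\mathsf{mac}_1(\kappa,z_1,z_2))\\
A(z_1),\ \mathsf{In}(z_2,\mathsf{mac}_1(\kappa,z_1,z_2))&\longrightarrow \mathsf{Out}(\mathsf{mac}_2(\kappa,z_1,z_2))\\
B(z_1,z_2),\ \mathsf{In}(\mathsf{mac}_2(\kappa,z_1,z_2))&\longrightarrow \mathsf{Done}(z_1,z_2)
\end{aligned}$$
By using each responder's nonce as the next challenge, the intruder obtains arbitrarily long chains $\mathsf{mac}_1(\kappa,n_i,n_{i+1})$. So the protocol is not depth-bounded for any size bound that allows its honest run.

### 2.2 Sealed Runs

Take a third infinite set of names, the *identifiers* $x$. *Sealed terms* $t$ and *recipes* $\xi$ are given by
$$t::=n\mid f(t,\dots,t)\mid[\![x:\xi]\!]\qquad\qquad \xi::=a\mid g(\xi,\dots,\xi)\mid\mathsf{use}(t_1,\dots,t_r),$$
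where $g$ is public. We call $[\![x:\xi]\!]$ an *envelope*. The $j$-th component of a tuple or of a use-node stands on side $j$. The *value* on side $j$ is obtained by replacing each envelope by its recipe and each $\mathsf{use}(\vec t)$ by $t_j$. The value of a recipe is the $r$-message formed by its values on all sides. The *visible part* of a term is obtained by replacing each outermost envelope by its identifier, regarded as a variable.

A *sealed configuration* is a finite multiset of *atoms*, in which envelopes with the same identifier have the same recipe. An atom is a fact, a stored *item* $\mathsf K(t_1,\dots,t_r)$, the token $\mathsf{Idle}$, or a *pending atom* $\mathsf P_R(\dots)$ holding the arguments for a rule $R$. An item is *usable* if none of its components is an envelope and not all of them are pairs.

A pending atom is *viable* if, on each side $j$ separately, its visible part unifies with $p_j$. An identifier is *inspected* if some most general unifier, on some side, maps it to a non-variable. Two identifiers are *compared* if such a unifier maps them to the same variable.

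**Definition 2 (Sealed runs).** A sealed run starts from $\{\mathsf{Start},\mathsf{Idle}\}$ and uses the following steps. The first three must leave the pending atom viable.

- **Select.** Consume $\mathsf{Idle}$ and facts for the premises of a rule $R$. Create $\mathsf P_R$, holding their arguments and, for each input, one envelope with a fresh identifier, placed on every side. Its recipe is built from intruder names, public symbols and nodes $\mathsf{use}(\vec t)$ with $\mathsf K(\vec t)$ a usable stored item.
- **Open.** Choose an inspected $x$. If its recipe is $g(\xi_1,\dots,\xi_l)$, choose fresh $x_1,\dots,x_l$ and replace the envelope everywhere by $g([\![x_1:\xi_1]\!],\dots,[\![x_l:\xi_l]\!])$. If its recipe is $\mathsf{use}(\vec t)$, replace each occurrence on side $j$ by $t_j$.
- **Merge.** Choose compared $x,x'$ with equal recipes, and rename $x$ to $x'$ everywhere.
- **Fire.** Suppose that on each side the visible part of $\mathsf P_R$ is an instance of $p_j$ and its value is an instance of no member of $N_j$. Replace it by the facts of $R$, with variables bound to the matching sealed subterms and to fresh nonces. Split the outputs into leaves along visible pairs. Store each leaf as an item, unless it is one and the same envelope on every side. Restore $\mathsf{Idle}$ unless $\mathsf{Bad}$ was produced.

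"Everywhere" includes occurrences inside recipes. For $r=2$ we add two *test rules* $T_1,T_2$, which conclude $\mathsf{Bad}$. The rule $T_j$ is selected with a copy of any stored item and one input. It requires them to be equal on side $j$ and forbids this on the other side.

### 2.3 Lazily Bounded Protocols

The *size* of an atom is its number of nodes, including nodes of recipes but not the envelope brackets. An atom of size $s$ contains at most $2s$ names, identifiers included. The *graph* of a configuration joins two names if they occur anywhere in the same atom. Its *depth* is the largest number of vertices on a simple path. For atoms of bounded size, bounding this number is equivalent to bounding the nesting of restrictions [21].

A configuration is *$(s,k)$-bounded* if its atoms have size at most $s$ and its depth is at most $k$. A run is $(s,k)$-bounded if all its configurations are. We often use this fact:

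> (†) If deleting $z$ names leaves depth at most $k$, then the depth is less than $(z+1)(k+1)$.

**Definition 3.** An identifier of a sealed run is *final* if it is never opened or renamed. The run is *lazy* if the recipes of its final identifiers are pairwise distinct intruder names. A protocol is *lazily $(s,k)$-bounded* if all its lazy runs are $(s,k)$-bounded. It is **lazily bounded** if this holds for some $s$ and $k$.

**Example 4.** In Example 1, a responder's challenge is inspected only when its MAC is shown to an initiator. In a lazy run the challenge is therefore a fresh intruder name or an initiator's nonce, and the chains do not arise. Theorem 14 shows that the protocol is lazily bounded.

## 3 Deciding Security for Lazily Bounded Protocols

### 3.1 The Algorithm and Security Properties

**Theorem 5.** *There is an algorithm that takes a protocol and, whenever it halts, correctly reports whether the protocol is safe. It halts on every lazily bounded protocol and on every unsafe protocol.*

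We construct two terminating procedures.

1. $\mathrm{Search}(s,k)$ answers yes if some $(s,k)$-bounded sealed run reaches $\mathsf{Bad}$. It answers no if the protocol is safe (Proposition 8 and Lemma 9).
2. $\mathrm{Overflow}(s,k)$ answers no if the protocol is lazily $(s,k)$-bounded. If it answers no and the protocol is unsafe, then some $(s,k)$-bounded sealed run reaches $\mathsf{Bad}$ (Proposition 13 and Lemmas 10 and 11).

*Proof of Theorem 5.* For $m=1,2,\dots$, report "unsafe" if $\mathrm{Search}(m,m)$ answers yes. Otherwise, report "safe" if $\mathrm{Overflow}(m,m)$ answers no. Both reports are correct by (1) and (2). An unsafe protocol has a sealed run to $\mathsf{Bad}$ by Lemma 11, and this run is $(m,m)$-bounded for large $m$. On a lazily $(s,k)$-bounded protocol the loop stops by $m=\max(s,k,1)$. ∎

**Corollary 6.** *Secrecy, diff-equivalence and agreement are decidable for lazily bounded protocols.*

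For the first two properties, the hypothesis refers to the protocol extended with the rules of Section 2.1. Agreement needs a small change to Search, given in Appendix D.

### 3.2 Bounded Configurations Are Well-Quasi-Ordered

Write $C\preceq D$ if some injective, sort-preserving renaming turns $C$ into a sub-multiset of $D$. The following lemma is essentially due to [12, 21].

**Lemma 7.** *The $(s,k)$-bounded configurations are well-quasi-ordered by $\preceq$.*

*Proof.* We use induction on $k$, for all finite signatures at once. There are finitely many atoms without names, so Dickson's lemma handles these atoms and the case $k=0$. By Higman's lemma for multisets, it remains to treat connected configurations. Choose a longest path and turn its at most $k$ names into constants, recording their sorts. Two longest paths of a connected graph meet, so the result has depth less than $k$. An embedding between two results with the same constants gives an embedding between the original configurations. ∎

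**Proposition 8.** *Let $T$ be a decidable set of atoms, closed under renaming. Given $s$ and $k$, one can compute an answer that is yes if some $(s,k)$-bounded sealed run produces an atom of $T$, and no if no sealed run does.*

*Proof.* Allow only those Select steps that create an atom of size at most $s$. Then there is a computable $d$ such that each step is enabled by at most $d$ atoms and rewrites every other atom separately, if at all. Fresh names need only be fresh for the current configuration, since they can be renamed apart afterwards. Two properties follow.

- If $C\to C'$ and $C\preceq D$, then $D\to D'$ for some $D'\succeq C'$.
- If $C\to C'\succeq E$, then some sub-multiset of $C$ with at most $|E|+d$ atoms also has a successor above $E$.

Let $U_0$ be the set of $(s,k)$-bounded configurations containing an atom of $T$. Let $U_{i+1}$ add to $U_i$ the $(s,k)$-bounded configurations that have a successor above an element of $U_i$. By the first property, each $U_i$ is upward closed among the $(s,k)$-bounded configurations. By the second, we can compute a finite basis of $U_{i+1}$ from one of $U_i$ by enumerating configurations with boundedly many atoms.

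By Lemma 7 the sequence stabilises, and the bases reveal when. Answer yes if the limit contains the initial configuration. A bounded run to $T$ forces this answer. Conversely, a yes gives a sealed run to $T$ by the first property. ∎

The proof also applies to other initial configurations, and to further effective steps that are enabled by boundedly many atoms and invariant under renaming. We take $\mathrm{Search}$ to be the case $T=\{\mathsf{Bad}\}$.

### 3.3 Every Attack Has a Lazy Version

The next four lemmas are proved in Appendices A–C.

**Lemma 9 (Soundness).** *The values of the Fire steps of a sealed run, tests excepted, form a run of the protocol. If a sealed run reaches $\mathsf{Bad}$, the protocol is unsafe.*

**Lemma 10 (Emptying).** *Let $U$ be a set of final identifiers of a sealed run $\rho$. There is a sealed run $\rho^U$ with the same steps and visible parts, in which each $y\in U$ has a new intruder name $a_y$ as its recipe. On each side, the values in $\rho$ are obtained from those in $\rho^U$ by one substitution for the names $a_y$.*

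When $U$ consists of all final identifiers, we write $\rho^\circ$ for $\rho^U$. This run is lazy.

The *skeleton* of a recipe is its tree with the use-nodes regarded as leaves. For bookkeeping, number the items in order of storage, and let each use-node remember the number of its item. A sealed run is *canonical* if, throughout the run, sub-recipes with the same value have the same numbered skeleton.

**Lemma 11 (Completeness).** *An unsafe protocol has a canonical sealed run to $\mathsf{Bad}$. For $r=1$, every run is formed by the values of a canonical sealed run.*

Let $\rho_i$ be the prefix of $\rho$ with $i$ steps. Passing from $\rho_{i-1}^\circ$ to $\rho_i^\circ$ can change every earlier configuration, because a newly opened envelope had its contents all along. In a canonical run this change is small.

**Lemma 12 (One step).** *There is a constant $c$, computable from the protocol, with the following property. If $\rho$ is canonical and $\rho_{i-1}^\circ$ is $(s,k)$-bounded, then $\rho_i^\circ$ is $(cs^2,(cs+1)(k+1))$-bounded.*

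### 3.4 Detecting Overflow

It would be useless to search for any sealed run that exceeds the bounds, since the intruder can always build one. We have to check that the excess survives emptying.

**Proposition 13.** *For $s,k\ge1$ there is a terminating procedure $\mathrm{Overflow}(s,k)$ such that:*

- *(a) if it answers yes, some lazy run is not $(s,k)$-bounded;*
- *(b) if it answers no, $\rho^\circ$ is $(s,k)$-bounded for every canonical run $\rho$.*

*Proof.* A configuration that is not $(s,k)$-bounded contains a *witness*: a sub-multiset $W$ of at most $k$ atoms that is not $(s,k)$-bounded. Take either one oversized atom, or one atom for each edge of a path with $k+1$ vertices.

Add a token to the initial configuration, and add a step **Record**. This step consumes the token, reads a witness $W$ and creates a *record atom*. For every identifier occurring at any level of $W$, the record atom holds its envelope on every side. Open and Merge act on the record atom as on any other, and it enables no step. Let $T$ be the set of record atoms in which all envelopes have intruder names as recipes, with different names for different identifiers.

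Let $(s',k')$ be the bounds of Lemma 12. In an $(s',k')$-bounded run, a record atom has size at most $s''=1+rks'^2$ when it is created, and Open and Merge never increase sizes. By (†), such a run with one Record step added is $(s'',k'')$-bounded, where $k''=(2s''+1)(k'+1)$. Overflow applies Proposition 8 to the extended system, with target $T$ and bounds $(s'',k'')$.

(b) Suppose that $\rho$ is canonical and $\rho^\circ$ is not $(s,k)$-bounded. Take the least $i$ for which $\rho_i^\circ$ is not. By Lemma 12, $\rho_i^\circ$ is $(s',k')$-bounded. Insert a Record step at a configuration that contains a witness. At the end of the run all remaining identifiers are final, so by laziness the record atom lies in $T$. Hence the answer is yes.

(a) Suppose the answer is yes. Then some extended run records a witness $W$ and ends with its record atom in $T$. Erasing the record atom and the token gives a sealed run $\rho$.

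Follow an envelope of $W$ through the later steps. Its skeleton is gradually cut into exposed public symbols, opened use-nodes, and pieces carried by final identifiers $y$. Every such $y$ occurs in the record atom at the end. So each piece is a single intruder name $b_y$, and $y\mapsto b_y$ is injective. Every intruder name in $W$ is such a piece, since intruder names cannot be opened.

Emptying replaces exactly these pieces, putting $a_y$ in place of $b_y$ (Appendix A). It therefore changes $W$ only by an injective renaming. Thus the lazy run $\rho^\circ$ contains a witness. ∎

Part (a) gives the first claim about Overflow in Section 3.1. For the second, take the canonical run $\rho$ of Lemma 11. Then $\rho^\circ$ reaches $\mathsf{Bad}$ by Lemma 10, and it is $(s,k)$-bounded by (b).

## 4 Scope of the Class

Lazy boundedness is a semantic condition. We give two sufficient conditions, both proved in Appendix E.

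The first is syntactic and follows the design principle of [3]: cryptographic messages should contain the parameters of their session. Call a protocol *transcript-binding* if there are variables $z_1,\dots,z_d$ such that every rule satisfies the following.

1. Each input and output is a constant, some $z_i$, or a term $f(c_1,\dots,c_e,z_1,\dots,z_d)$. Here the $c_i$ are constants, and $f$ is neither pairing nor commutative. In inputs, auxiliary variables that occur nowhere else in the rule may replace constants.
2. At most one premise and at most one conclusion are facts with arguments. Each fact symbol always takes the same sublist of $z_1,\dots,z_d$. A conclusion with arguments contains every $z_i$ that occurs in the rule.
3. If $r=2$, the two sides differ only in their constants, and there are no forbidden patterns.

Facts without arguments are unrestricted, so sessions may share the state of an arbitrary Petri net.

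**Theorem 14.** *Transcript-binding protocols are lazily bounded. For $r=2$, this remains true after adding the rules for diff-equivalence.*

This covers Example 1. It also covers the encryption oracle $\mathsf{In}(z_1)\to\mathsf{Out}(\mathsf{enc}(\kappa,z_1))$, which is the basic example in [14] of a protocol that is not depth-bounded.

The second condition says that depth-boundedness at a given message height suffices, provided that nothing higher is ever demanded. The depth of $(S,\Gamma)$ is defined as in Section 2.3, with the facts and the elements of $\Gamma$ as atoms.

**Proposition 15.** *Let $r=1$. Suppose that all arguments of atoms in lazy runs have values of height at most $h$. Suppose also that every run whose messages have height at most $h$ stays within depth $k$. Then the protocol is lazily bounded.*

### 4.1 Limitations

**Contents must count.** One might hope to bound only the visible parts of configurations, which are what a symbolic constraint solver manipulates.

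**Theorem 16.** *Safety is undecidable for one-sided protocols whose rules contain no function symbols and whose sealed runs have only $(4,3)$-bounded visible parts.*

*Proof.* We reduce from halting of finite automata with one FIFO queue, initially empty. Use a fact $Q_q$ for each state, and the rules $Q_{\mathrm{halt}}\to\mathsf{Bad}$ and
$$\mathsf{Start}\to\nu z.\ Q_{q_0},\mathsf{Head}(z),\mathsf{Tail}(z),\mathsf{Out}(z).$$
A transition $e$ from $q$ to $q'$ that enqueues $b$ becomes
$$Q_q,\mathsf{Tail}(z)\to\nu z'.\ W_e(z,z'),\mathsf{Out}(z'),\qquad W_e(z,z'),\mathsf{In}(y)\to Q_{q'},\mathsf{Cell}_b(z,y),\mathsf{Tail}(z').$$
A transition that dequeues $b$ becomes
$$Q_q,\mathsf{Head}(z),\mathsf{Cell}_b(z,y)\to Q_{q'},\mathsf{Head}(y).$$

Let $n_0,n_1,\dots$ be the nonces in order of creation. Cell $i$ is $\mathsf{Cell}_b(n_i,y_i)$, where $y_i$ is sent before $n_{i+2}$ exists. Suppose that exactly the cells $0,\dots,i-1$ have been consumed, in order. The head then holds $y_{i-1}$, or $n_0$ if $i=0$, and this differs from every $n_j$ with $j>i$. So only cell $i$ can be consumed next, and every run follows the automaton. Conversely, the choice $y_i=n_{i+1}$ simulates every computation. Hence the protocol is unsafe exactly when the automaton can halt.

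In a sealed run, each identifier occurs in only one atom. It is opened, to a nonce, only during a dequeue. Visible atoms have at most three arguments, all of them names, and atoms with two or more arguments share no names. So visible parts are $(4,3)$-bounded. ∎

**What is not covered.** Protocols that inspect chains of unbounded length, such as hash chains, fall outside the class. We do not treat XOR. We measure depth on stored messages, whereas [14] measures it modulo knowledge congruence. For these two reasons our class does not contain every protocol handled in [14]. We also do not claim that it contains the acyclic protocols of [10, 11]. Finally, Overflow is not an exact membership test, because part (b) of Proposition 13 concerns only canonical runs.

## 5 Conclusions and Future Work

Bounds on the runs in which the intruder does nothing unnecessary suffice to decide security against all runs. This holds for agreement and diff-equivalence as well as secrecy, and it fails if the bounds ignore the contents of postponed choices.

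The algorithm has not been implemented, and we give no complexity bound. A forward version based on the limits of [14] could be more practical than our backward search. It would also be useful to treat associative–commutative operators, and to discount stored messages that have become redundant.

# Appendix

## A Proofs of Soundness and Emptying

Three invariants follow directly from Definition 2. Open and Merge preserve values. The skeleton of an identifier's recipe never changes. Every use-node in a reachable configuration is a copy of a stored item in its current form.

**Proof of Lemma 9.** We argue by induction along the sealed run. Let $\Gamma$ be the knowledge produced by the Fire steps so far. The value of a stored item is a nested pair of leaves of an output, so it lies in $\langle\Gamma\rangle$. Hence so does the value of every recipe. A Fire step of a protocol rule therefore has derivable inputs and accepted values, and is a step of the protocol. A Fire step of a test rule exhibits two elements of $\langle\Gamma\rangle$ that violate consistency. ∎

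**Proof of Lemma 10.** For each identifier $x$ we label some positions of its skeleton with final identifiers, working backwards from the end of the run.

- If $x$ is final, its root has label $x$.
- If $x$ is opened to $g([\![x_1:\xi_1]\!],\dots,[\![x_l:\xi_l]\!])$, its $i$-th subtree has the labels of $x_i$.
- If $x$ is opened to an item, it has no labels.
- If $x$ is renamed to $x'$, it has the labels of $x'$.

The sub-recipe at a position labelled $y$ has the same skeleton and value as the recipe of $y$. To obtain $\rho^U$, replace by $a_y$ every sub-recipe at a position labelled $y\in U$. Do this in every envelope, at every level of nesting and at every time.

Visible parts do not change. Therefore viability, inspection, comparison, matching, splitting and usability do not change either. Select remains legal, because a use-node and its stored item are changed in the same way. An opened identifier has no label at its root, and by construction the replacement commutes with opening it. Merged identifiers have equal recipes and equal labels, so their new recipes are equal.

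Finally, the old values on side $j$ arise from the new ones by substituting for each $a_y$ the value of $y$ on that side. If a new value were an instance of a forbidden pattern, the old value would be too. So Fire remains legal. ∎

## B Proof of Completeness (Lemma 11)

We simulate a given run step by step. Let $m_1,m_2,\dots$ be the items stored so far, let $v_h$ be the value of $m_h$, and put $B_h=\langle\{v_1,\dots,v_h\}\rangle$. For an $r$-message $v$, let $h$ be least with $v\in B_h$, and define the recipe $\mathrm{can}(v)$ as follows:

- it is $v$, if $v$ is an intruder name;
- it is $g(\mathrm{can}(w_1),\dots,\mathrm{can}(w_l))$, if $v=g(w_1,\dots,w_l)$ with $g$ public and all $w_i\in B_h$;
- otherwise $v=v_h$, and it is the use-node of $m_h$.

Storing more items does not change its numbered skeleton. We give every input $v$ the recipe $\mathrm{can}(v)$, so the sealed run is canonical. All sub-recipes inside $m_h$ come from earlier inputs, and so have values in $B_{h-1}$.

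**Claim I.** *If $v_h\notin B_{h-1}$, and $v_h$ lies in a consistent set containing $B_{h-1}$, then $m_h$ is usable.*

Suppose a component of $m_h$ was an envelope when $m_h$ was stored. Then $v_h$ agrees on one side with an element of $B_{h-1}$. By consistency it equals that element, a contradiction. Since $m_h$ was a leaf, its components are not all pairs. Later steps preserve their root symbols.

**Claim II.** *Suppose the values of a pending atom are accepted, with matchers $\mu_j$, and the values of all its sub-recipes lie in a consistent set. Then after finitely many Open and Merge steps it can be fired, with matchers whose values are the $\mu_j$.*

The values of the identifiers, together with $\mu_j$, unify the visible part with $p_j$. This unifier is an instance of a most general one, $\theta_j$.

If $x\theta_j$ is not a variable, then $x$ is inspected. The root of its value on side $j$ is a function symbol or a nonce, so its recipe is not an intruder name, and we open it. If $x\theta_j=x'\theta_j$ is a variable and $x\ne x'$, the two values agree on side $j$. By consistency they are equal, so the recipes are equal, and we merge them.

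Both steps preserve values, and hence viability and the hypotheses. Open decreases the number of nodes of the pending atom that lie inside envelopes. Merge preserves that number and decreases the number of identifiers. So the process stops. At that point each $\theta_j$ renames the identifiers injectively, and it yields the required matcher.

**The simulation.** Suppose that after some Fire step there are $i$ items and $B_i$ is consistent. We show that $B_i=\langle\Gamma\rangle$ for the current knowledge $\Gamma$. The inclusion $B_i\subseteq\langle\Gamma\rangle$ was shown in Appendix A.

For the converse, the value of each output is a nested pair of values of stored or discarded leaves, so it lies in $B_i$. Moreover, $B_i$ is closed under splitting. Indeed, if $v\in B_i$ is a pair on every side, then $\mathrm{can}(v)$ is not an intruder name, and by Claim I it is not a use-node. So it is a pair of recipes with values in $B_i$. Hence $\Gamma\subseteq B_i$.

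The next inputs therefore have canonical recipes, whose items are usable by Claim I. We select the next rule and fire it by Claim II. For $r=1$ this simulates the whole run. For an unsafe run with $r=2$, either we reach $\mathsf{Bad}$, or some Fire step stores an item $m_i$ such that $B_{i-1}$ is consistent and $B_i$ is not.

**The final test.** In the latter case, choose a well-order of $B_i\setminus B_{i-1}$ that refines total size. Let $w$ be least such that $B_{i-1}\cup\{u:u\le w\}$ is inconsistent, and put $B=B_{i-1}\cup\{u:u<w\}$. Then $B$ is consistent, and some $w'\in B$ with $w'\neq w$ agrees with $w$ on some side $j$. For $u\in B$, all sub-recipes of $\mathrm{can}(u)$ have values in $B$, and its items are usable by Claim I.

If $\mathrm{can}(w)$ is the use-node of $m_i$, select $T_j$ with the item $m_i$ and the input $\mathrm{can}(w')$.

Otherwise $w=g(w_1,\dots,w_l)$, with all arguments in $B$. Then $\mathrm{can}(w')$ is not an intruder name. Nor is it a composition: its root would be $g$, its arguments would equal those of $w$ by consistency of $B$, and we would have $w'=w$. So it is the use-node of a usable item $m_h$. Select $T_j$ with $m_h$ and the input $\mathrm{can}(w)$. The $j$-th component of $m_h$ has a visible root, so the input is inspected, and we open it.

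In both cases all remaining sub-recipes have values in $B$. By Claim II the test fires. ∎

## C Proof of the One-Step Lemma (Lemma 12)

Use the same name $a_y$ for $y$ in both emptied runs. Constants in $O(\cdot)$ are computable from the protocol. We show that each configuration of $\rho_i^\circ$ has atoms of size $O(s^2)$, and that deleting $O(s)$ names turns its graph into a subgraph of a graph in $\rho_{i-1}^\circ$. The lemma then follows from (†).

*Step $i$ is Select or Fire.* The earlier configurations are the same in both runs. The step adds boundedly many atoms of size $O(s)$, because new inputs are now single intruder names. Delete the names of these atoms.

*Step $i$ opens or renames $x$.* The labels for $\rho_i$ differ from those for $\rho_{i-1}$ only at positions labelled $x$. Fix a time $t<i$. We claim that the configuration of $\rho_i^\circ$ at time $t$ arises from that of $\rho_{i-1}^\circ$ by replacing every occurrence of $a_x$ with a single recipe $\eta$ of size $O(s)$.

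For Merge, $\eta=a_{x'}$. For opening a composition, $\eta=g(a_{x_1},\dots,a_{x_l})$. For opening a use-node, all positions labelled $x$ have the same value. By canonicity they refer to the same numbered item, and if any such position exists at time $t$, that item is already stored. Its form in $\rho_{i-1}^\circ$ does not contain $a_x$, for otherwise its form in $\rho$ would contain itself. So it has the same form in both emptied runs, of size at most $s$. We take $\eta$ to be its use-node.

The replacement gives atoms of size $O(s^2)$, and every new edge touches a name of $\eta$. Finally, step $i$ itself does not increase sizes, and every edge it adds touches $x'$ or one of $x_1,\dots,x_l$. ∎

## D Agreement

Suppose that a run violates agreement in its last step. By Lemma 11 it is formed by the values of a canonical run $\rho$. The run $\rho^\circ$ also violates agreement: by Lemma 10, equal label values in $\rho^\circ$ would be equal in $\rho$. If $\mathrm{Overflow}(s,k)$ answers no, then $\rho^\circ$ is $(s,k)$-bounded. It therefore suffices to replace Search by a procedure that finds every $(s,k)$-bounded violation and reports only real ones.

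In a bounded run the offending value $v$ has size $O(s)$, so there are finitely many candidates up to renaming. For each candidate, add to the initial configuration an atom $\mathsf{Watch}(v)$ and one token $\mathsf{Reserved}(n)$ for each nonce $n$ of $v$. Modify Fire as follows.

- It may create $n$ as a fresh nonce by consuming $\mathsf{Reserved}(n)$.
- For a begin label, it reads $\mathsf{Watch}(v)$ and requires the label's value to differ from $v$.
- For an end label, it may read $\mathsf{Watch}(v)$ and produce a target atom if the label's value is $v$.

A run to the target is a violation. Conversely, every bounded violation gives a run to the target for some candidate. That run has only $O(s)$ additional names in each configuration, so (†) bounds its depth. Apply Proposition 8. ∎

## E Proofs for Section 4

**Proof of Theorem 14.** An *attempt* consists of a Select step and the following steps up to Fire or the end of the run. Call the visible arguments in the positions $z_1,\dots,z_d$ of a fact or compound item its *vector*. The vector of a fact may be partial.

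Between attempts the following invariant holds. Entries of vectors are nonces or identifiers, and are the same on both sides. No name occurs at two different positions. Any two facts or compound items either have the same complete vector or share no entry.

To see this, consider an attempt. A compound input is opened either to a composition or to a stored compound item. Unification then relates the $i$-th entry of a vector only to $i$-th entries of other vectors and to new envelopes for $z_i$. These envelopes can only be merged with one another or opened to a nonce that they face. Auxiliary variables meet only constants and new envelopes, and do not survive the attempt.

When the rule fires, the vector of its premise and the vectors of all opened compound items have become equal. This equality holds throughout the configuration, since Open and Merge are global. The only other new entries are new envelopes and fresh nonces. By condition 2, a partial vector belongs to a single fact, which is consumed and passes its entries to at most one new fact. This proves the invariant.

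Test rules and the rules for diff-equivalence occur only in the last attempt. They make demands of the same kind, on one side only.

Now fix a lazy run. Put vectors in the same *cluster* if they are successive forms of one vector, or if they take part in the same attempt, and close transitively. Completed attempts make the participating vectors equal. The last attempt may be unfinished, but it involves only boundedly many vectors. So each cluster has boundedly many *end names*, namely its nonces and the intruder names of its final identifiers. Different clusters have no names in common.

At any time, the recipe of an identifier in a vector is either an end name of its cluster or a use-node for such a name. The recipe of an input is an intruder name, a constant, a use-node, or one symbol applied to recipes for names and constants. So all atoms have bounded size.

Delete the boundedly many names of the pending atom. Each remaining component lies within one cluster. Deleting the end names of that cluster leaves components with at most $d$ identifiers. Two applications of (†) bound the depth. ∎

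**Proof of Proposition 15.** For $r=1$, the child of a use-node is not an envelope. So an atom has at most twice as many nodes as its value, and all atoms in lazy runs have size at most some $s$.

Let $D$ be a configuration of a lazy run, and let $\rho$ be the prefix ending in $D$. All identifiers of $D$ are final in $\rho$. By (†) it suffices to bound the length $\ell$ of a simple path $u_1,\dots,u_\ell$ that avoids the names of the pending atom.

For each edge of the path, choose an atom containing both endpoints and mark one occurrence of each. Let $U$ be the set of identifiers on the path whose envelopes have no marked occurrence strictly inside them. The run $\rho^U$ has no higher messages than $\rho$. By Lemma 9 and the hypothesis, the values of its last facts and items form a graph $G$ of depth at most $k$.

Define a map $\gamma$ on the vertices of the path as follows.

- If $u$ is a nonce or an intruder name, let $\gamma(u)=u$.
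- If $u\in U$, let $\gamma(u)=a_u$.
- Otherwise, choose a marked occurrence of some $u'$ inside an envelope of $u$, and let $\gamma(u)=\gamma(u')$.

The recursion ends within $s$ steps. No envelope surrounding a marked occurrence is emptied, and all envelopes with the same identifier have the same recipe. By induction, $\gamma(u)$ occurs in the value of every atom in which $u$ is marked. Thus $\gamma(u_i)$ and $\gamma(u_{i+1})$ are equal or adjacent in $G$.

Each name has at most two marked occurrences, each inside at most $s$ envelopes. So the fibres of $\gamma$ have size at most $b=(2s+1)^s$. The image of the path is therefore a connected subgraph of $G$ with at least $\ell/b$ vertices and maximum degree at most $2b$. Such a graph of depth at most $k$ has at most $(2b)^k$ vertices. Hence $\ell\le b(2b)^k$. ∎
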